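\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Fastest quantum nondemolition measurement of a flux qubit by a noisy detector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a flux qubit can be read out through a resonator with loss and thermal noise when the mean photon number is limited. Our analytical results hold at every coupling strength and temperature, and they cover arbitrary pulses, nonclassical probes and feedback. We obtain the maximum measurement rate as an explicit function $R$ of the photon number and prove that tunneling between the qubit states cannot raise it. Without tunneling, a nondemolition protocol approaches this limit, and the error can be made arbitrarily small with $\bar n$ photons if and only if the duration is at least $\int_{\bar n}^\infty dr/[rR(r)]$. At zero temperature we also find the optimal measurement probability at all times. Finally, for arbitrary tunneling and temperature, we find the least time-integrated photon number needed for a given error probability. It is approached by stroboscopic single-photon probes that leave the flux state intact.
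\end{abstract}

\maketitle

\section{INTRODUCTION}

A quantum nondemolition (QND) measurement reveals an observable without changing its value, so that the result can be confirmed by repetition.\cite{Caves} For a superconducting flux qubit the detector is a SQUID resonator whose frequency depends on the qubit state.\cite{Lupascu,Chirolli} With a constant coherent drive, the measurement rate and the accompanying dephasing are well understood.\cite{Gambetta,Clerk} Jiang, Yu and Wei\cite{Jiang} studied this setting for a noisy detector. They found that, at fixed drive amplitude, the rate is largest when the detuning matches the coupling strength, and that tunneling spoils repeatability. Their optimum concerns one family of probes, and squeezed light is now known to speed up readout.\cite{Didier} This raises the question of what the best measurement is when every probe is allowed.

Several general limits bear on this question. For estimating a small frequency shift of a thermal cavity, the Fisher information of any adaptive protocol is bounded in terms of the photon number, and the bound is approached in suitable regimes.\cite{Alushi,Gorecki} That bound is local, whereas readout is a choice between two separated frequencies. For such a binary choice, Mitchison, Massar and Pironio\cite{MMP1,MMP2} bounded the number of photons absorbed by a static object at zero temperature. They showed numerically that their bound can be approached for real transmission amplitudes, and they left open the complex case, to which a frequency shift belongs. Recent work gives computable bounds on error exponents for energy-constrained bosonic channels.\cite{Huang} For finite-dimensional master equations without an energy constraint, the asymmetric error exponent is known, and so is the shortest discrimination time when one of the two evolutions is trivial.\cite{Salzmann} These results do not determine the shortest readout time, and they do not treat an object that has its own coherent dynamics, as a tunneling qubit does.

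Here we optimize over all quantum protocols. In Sec.~II we introduce the model and prove a limit that is nonperturbative in coupling, temperature and tunneling. We then show that it is tight in the absence of tunneling, which gives the shortest measurement time, Eq.~(\ref{Tstar}), and the best zero-temperature measurement probability, Eq.~(\ref{Pbest}). In Sec.~III we restore tunneling and obtain the exact trade-off between error and photon dose, Eq.~(\ref{Wmin}).

\section{MEASUREMENT PROBABILITY AND MAXIMUM MEASUREMENT RATE}

We set $\hbar=1$ and work in the frame rotating at the bare resonator frequency. The qubit and interaction Hamiltonians are\cite{Chirolli,Jiang}
\begin{equation}
\hat H_s=\frac{\epsilon}{2}\hat\sigma_z+\frac{\Delta}{2}\hat\sigma_x,\qquad
\hat H_{int}=g\hat\sigma_z\hat n,
\end{equation}
with $\hat n=\hat a^\dagger\hat a$ and $g>0$. The resonator is damped at a rate $\kappa>0$ by an unobserved bath with occupation $n_{th}$, so that
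\begin{gather}
\dot\rho=(\mathcal L_q+\mathcal L_d)\rho,\label{me}\\
\mathcal L_d\rho=-i[\hat H_{int},\rho]+\kappa_\downarrow\mathcal D[\hat a]\rho+\kappa_\uparrow\mathcal D[\hat a^\dagger]\rho.\notag
\end{gather}
Here $\mathcal D[\hat L]\rho=\hat L\rho\hat L^\dagger-\{\hat L^\dagger\hat L,\rho\}/2$, $\mathcal L_q=-i[\hat H_s,\cdot\,]$, and
\begin{equation}
\kappa_\downarrow=\kappa(1+n_{th}),\quad \kappa_\uparrow=\kappa n_{th},\quad K=\kappa_\downarrow+\kappa_\uparrow.
\end{equation}

The detector consists of the resonator and any number of ancillas, and it starts in a state independent of the qubit. A \emph{protocol} is a finite sequence of instantaneous quantum operations on the detector, separated by evolution under Eq.~(\ref{me}). Detuned or shaped drives, a readout port, squeezing, resonator nonlinearity and continuous feedback are all limits of such sequences. By an optimal value we mean the infimum or supremum over protocols.

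The qubit starts in one of two equally likely states $j=0,1$. Let $\rho_j(t)$ be the resulting state of the detector. Let $n_j(t)<\infty$ be the mean photon number of the resonator, averaged over all measurement outcomes. In this section we impose
\begin{equation}
n_j(t)\le\bar n\qquad(j=0,1;\ 0\le t\le T).\label{budget}
\end{equation}

We follow the measurement through the fidelity $F=\mathrm{Tr}|\sqrt{\rho_0}\sqrt{\rho_1}|$, with $F(0)=1$, and we call $-d\ln F/dt$ the measurement rate. Let $P_e$ be the error probability of a forced decision, and let $Q$ be the probability that an error-free measurement is inconclusive. They obey
\begin{equation}
P_e\ge\tfrac12\big(1-\sqrt{1-F^2}\big),\qquad Q\ge F,\label{PQ}
\end{equation}
and either equality can be reached if both states are pure.\cite{Helstrom} The fidelity is continuous in trace norm, and no operation on the detector lowers it. By Uhlmann's theorem it is the largest overlap between purifications of the two states.\cite{Uhlmann}

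We bound $F$ in part A, reach the bound in part B, and compare with coherent driving in part C.

\subsection{THE LIMIT IMPOSED BY DETECTOR NOISE}

We first define the rate function. For complex $\zeta$ and $r>0$, let
\begin{gather}
h(\zeta)=\mathrm{Re}[(K+2ig)\zeta]-\kappa_\downarrow|\zeta|-\kappa_\uparrow(|1+\zeta|-1),\notag\\
R(r)=\max_\phi h(re^{-i\phi}).\label{R}
\end{gather}
The function $h$ is concave and $h(0)=0$. From $\mathrm{Re}\,\zeta\le|1+\zeta|-1\le|\zeta|$ we obtain
\begin{equation}
c(K)\le\frac{R(r)}{r}\le c(\kappa_\downarrow),\qquad c(x)=\sqrt{x^2+4g^2}-x.\label{c}
\end{equation}
The upper value is approached as $r\to0$, because $|1+\zeta|-1=\mathrm{Re}\,\zeta+O(r^2)$. At zero temperature $R(r)=c(\kappa)r$.

Let $\zeta=re^{-i\phi}$ be a maximizer in Eq.~(\ref{R}). Clearly $\sin\phi\ge0$. Also $\cos\phi\ge0$, since reversing a negative $\mathrm{Re}\,\zeta$ would raise $h$ by at least $2\kappa_\downarrow|\mathrm{Re}\,\zeta|$. Hence $d=|1+\zeta|>1$. Stationarity in $\phi$ gives
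\begin{equation}
(K-\kappa_\uparrow/d)\sin\phi=2g\cos\phi,\label{stat}
\end{equation}
so that $2g/K\le\tan\phi\le2g/\kappa_\downarrow$. On this closed interval $\tan(\phi/2)<g/\kappa_\downarrow\le2g/K$. Therefore
\begin{equation}
\mu\equiv K\cos\phi+2g\sin\phi-K=\Big(2g-K\tan\frac\phi2\Big)\sin\phi\label{mu}
\end{equation}
has a positive lower bound that does not depend on $r$.

For two phase factors $u$ and $v$, define
\begin{equation}
A=K+2ig-\kappa_\downarrow u-\kappa_\uparrow v,\quad B=\kappa_\uparrow(1-\mathrm{Re}\,v).\label{AB}
\end{equation}
For every $\zeta'$ we have $|\zeta'|\ge\mathrm{Re}(u\zeta')$ and $|1+\zeta'|\ge\mathrm{Re}[v(1+\zeta')]$, so $h(\zeta')\le\mathrm{Re}(A\zeta')+B$. Equality holds at $\zeta'=\zeta$ if we choose
\begin{equation}
u=e^{i\phi},\qquad v=(1+\zeta^*)/d.\label{uv}
\end{equation}
With this choice $Ae^{-i\phi}$ is real by Eq.~(\ref{stat}), and it is at least $\mu$ by Eq.~(\ref{mu}). Thus
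\begin{equation}
R(r)=|A|r+B,\qquad R(r')\le|A|r'+B\ \text{ for all }r'.\label{tangent}
\end{equation}
In particular $R$ is concave, and hence locally Lipschitz.

We now bound the change of $F$ during one step $e^{\tau\mathcal L_d}$, starting from any two joint states of qubit and detector. Following Refs.~\onlinecite{MMP1,MMP2}, we use the freedom to attach a phase to each photon exchanged with the bath. The new difficulty is that a tunneling qubit becomes entangled with the detector and has no definite $\sigma_z$ under either hypothesis.

Purify the two joint states, and let $\mathcal P$ denote everything outside the detector, including the qubit. We take $\mathcal P$ infinite dimensional. By Uhlmann's theorem and the polar decomposition, a unitary on $\mathcal P$ applied to one of the purifications yields vectors $|\Psi_0\rangle$ and $|\Psi_1\rangle$ with
\begin{equation}
\hat C\equiv\mathrm{Tr}_{\rm det}|\Psi_0\rangle\langle\Psi_1|\ge0,\qquad \mathrm{Tr}\,\hat C=F.
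\end{equation}
The projectors onto $\sigma_z=\pm1$ are now represented by operators $\hat\Pi_j^\pm$ on $\mathcal P$ that depend on $j$. They satisfy $\hat\Pi_j^++\hat\Pi_j^-=1$, but those with different $j$ need not commute.

For fixed $\sigma_z=\pm1$, the step rotates the field by $e^{\mp ig\tau\hat n}$ and applies thermal damping. The damping equals pure loss with transmissivity $\lambda$ followed by a quantum-limited amplifier with gain $G$, where\cite{Garcia}
\begin{equation}
G=1+n_{th}(1-e^{-\kappa\tau}),\qquad\lambda=e^{-\kappa\tau}/G.
\end{equation}
Let $\hat E_{kl}$ be the Kraus operator for losing $k$ photons and then gaining $l$. The loss is binomial, and the amplifier adds $l$ photons to $m$ photons with probability $\binom{m+l}{l}G^{-m-1}(1-1/G)^l$. Summing the two series gives
\begin{equation}
\sum_{k,l}u^kv^l\hat E_{kl}^\dagger\hat E_{kl}=w\,[\lambda w+(1-\lambda)u]^{\hat n},
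\end{equation}
with $w=[G-(G-1)v]^{-1}$. Put $y=e^{-2ig\tau}[\lambda w+(1-\lambda)u]$. Then $|w|\le1$, $|y|\le1$, and
\begin{equation}
1-y=A\tau+O(\tau^2),\qquad1-\mathrm{Re}\,w=B\tau+O(\tau^2).\label{yw}
\end{equation}

Since $\hat\Pi_j^+\hat\Pi_j^-=0$, the vectors
\begin{equation}
|\Psi_j'\rangle=\sum_{k,l}\hat E_{kl}\big(u^kv^le^{-ig\tau\hat n}\hat\Pi_j^++e^{ig\tau\hat n}\hat\Pi_j^-\big)|\Psi_j\rangle|k,l\rangle
\end{equation}
purify the detector states after the step. Introduce the real-linear map
\begin{equation}
\hat X(x)=x\,\hat\Pi_1^-\hat\Pi_0^++x^*\,\hat\Pi_1^+\hat\Pi_0^-.
\end{equation}
Its two terms have orthogonal supports and orthogonal ranges, so $\|\hat X(x)\|\le|x|$. The new overlap is
\begin{multline}
\langle\Psi_1'|\Psi_0'\rangle=F+\mathrm{Tr}[\hat C\hat X(w-1)]\\
+\sum_n\langle\Psi_{1,n}|\hat X(wy^n-w)|\Psi_{0,n}\rangle,
\end{multline}
where $|\Psi_{j,n}\rangle$ is the component with $n$ photons in the resonator.

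Because $|wy^n-w|\le n|1-y|$, the Cauchy--Schwarz inequality bounds the modulus of the last sum by $|1-y|\sqrt{n_0n_1}$. In the second term, $\hat X(i)=i(\hat\Pi_0^+-\hat\Pi_1^+)$ is anti-Hermitian and $\hat C\ge0$, so $\mathrm{Im}\,w$ does not contribute to the real part. That real part is therefore at least $-(1-\mathrm{Re}\,w)F$. By Uhlmann's theorem, the fidelity after the step satisfies
\begin{equation}
F'\ge F\,\mathrm{Re}\,w-|1-y|\sqrt{n_0n_1}.\label{onestep}
\end{equation}

Next we include the qubit dynamics. Since $\mathcal L_q$ is bounded, the Trotter product $(e^{\tau\mathcal L_q}e^{\tau\mathcal L_d})^{t/\tau}\rho$ converges in trace norm to the solution of Eq.~(\ref{me}). The factors $e^{\tau\mathcal L_q}$ do not change the detector states. The photon numbers obey $\dot n_j=-\kappa(n_j-n_{th})$ both in the product and in the exact evolution. We apply Eq.~(\ref{onestep}) to each factor $e^{\tau\mathcal L_d}$, choosing new purifications each time, and recall that control operations cannot lower $F$. With Eq.~(\ref{yw}), the limit $\tau\to0$ gives
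\begin{equation}
F(t_2)\ge e^{-B(t_2-t_1)}F(t_1)-|A|\int_{t_1}^{t_2}\!\sqrt{n_0n_1}\,dt\label{integ}
\end{equation}
for any fixed $u$ and $v$.

It remains to choose the phases. Let $F_*$ solve
\begin{equation}
\dot F_*=-F_*\,R(\bar n/F_*),\qquad F_*(0)=1.\label{ode}
\end{equation}
The variable $r=\bar n/F_*$ obeys $\dot r=rR(r)$, so $F_*$ reaches zero at the time
\begin{equation}
T_*=\int_{\bar n}^{\infty}\frac{dr}{rR(r)}.\label{Tstar}
\end{equation}
By Eq.~(\ref{c}), $T_*$ lies between $1/[c(\kappa_\downarrow)\bar n]$ and $1/[c(K)\bar n]$. We set $F_*=0$ at later times.

For $T<T_*$, divide $[0,T]$ into intervals of length $\tau$. On the interval that starts at $t_k$, use the phases (\ref{uv}) for $r=\bar n/F_*(t_k)$. The map $x\mapsto e^{-B\tau}x-|A|\bar n\tau$ is increasing with slope at most one. By Eq.~(\ref{tangent}) it sends $F_*(t_k)$ to $F_*(t_{k+1})+O(\tau^2)$, uniformly in $k$. Iterating Eq.~(\ref{integ}) and letting $\tau\to0$, we obtain our first result.

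\emph{For any $\epsilon$ and $\Delta$ and any two initial qubit states, every protocol obeying Eq.~(\ref{budget}) satisfies}
\begin{equation}
F(T)\ge F_*(T).\label{bound}
\end{equation}
The proof uses only that $\mathcal L_q$ acts on the qubit alone. The bound therefore also holds with intrinsic qubit relaxation and dephasing.

\subsection{A QND MEASUREMENT THAT REACHES THE LIMIT}

In this part $\Delta=0$ and the two states are $\sigma_z=\pm1$, so the measurement is exactly QND. As in Ref.~\onlinecite{MMP2}, we arrange that a photon is equally likely to be lost for both states, and we start with a small initial kick. We specify the controls through inner products, as is done for query algorithms.\cite{Belovs} Superpositions of the vacuum with a rare bright component\cite{Rivas} and the monitoring of jumps\cite{Zhou} are known from metrology.

Suppose that a two-level memory holds pure states $|m_\pm\rangle$ whose overlap $f=\langle m_-|m_+\rangle$ is known from the earlier outcomes. Suppose also that $0\le f\le1-\delta$ for a small $\delta>0$. Given $r>0$, let $\zeta=re^{-i\phi}$ be the maximizer in Eq.~(\ref{R}). Choose an integer $N\ge2r/\delta$ and put $p=rf/N$. A step begins with the map
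\begin{equation}
|m_\pm\rangle\mapsto|\psi_\pm\rangle=\sqrt{1-p}\,|\xi_\pm\rangle|0,0\rangle+\sqrt p\,|\chi_\pm\rangle|N,N\rangle.\label{iso}
\end{equation}
The last ket gives the photon number and a copy $\hat n_c$ of it that is kept in an ancilla. The unit vectors $|\xi_\pm\rangle$ and $|\chi_\pm\rangle$ are chosen so that
\begin{align}
\langle\chi_-|\chi_+\rangle&=(1-\delta)e^{-i\phi},\notag\\
(1-p)\langle\xi_-|\xi_+\rangle&=f-p(1-\delta)e^{-i\phi}.
\end{align}
Such vectors exist because $f+p\le1-p$. The map preserves inner products, so it is a single isometry and needs no knowledge of the qubit state. For both states the mean photon number is $rf$. Moreover $\langle\psi_-|\hat n|\psi_+\rangle=f\tilde\zeta$, where $\tilde\zeta=(1-\delta)\zeta$.

After a time $\tau$ we measure $\hat n-\hat n_c$. On states with at most $N$ photons, the evolution differs by $O(\tau^2)$ in trace norm from the channel with Kraus operators
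\begin{equation}
\sqrt{\kappa_\downarrow\tau}\,\hat a,\quad\sqrt{\kappa_\uparrow\tau}\,\hat a^\dagger,\quad e^{\mp ig\tau\hat n}\sqrt{1-\tau(K\hat n+\kappa_\uparrow)}.\label{kraus}
\end{equation}
We always take $\tau\to0$ first, with all other parameters fixed. Using Eq.~(\ref{kraus}) in all $O(1/\tau)$ steps then changes the states and the mean photon numbers by only $O(\tau)$, so we may analyze this simpler channel.

Each outcome identifies one Kraus operator and leaves a pure state. The probabilities, which are the same for both qubit states, and the unnormalized overlaps are
\begin{equation}
\begin{array}{c|c|c}
&\text{probability}&\text{overlap}\\\hline
-1&\tau\kappa_\downarrow rf&\tau\kappa_\downarrow f\tilde\zeta\\
+1&\tau\kappa_\uparrow(1+rf)&\tau\kappa_\uparrow f(1+\tilde\zeta)\\
0&1-\tau(Krf+\kappa_\uparrow)&f[1-\tau\kappa_\uparrow-\tau(K+2ig)\tilde\zeta]
\end{array}\label{table}
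\end{equation}
where the last entry has a correction $fO(\tau^2)$. We move the resulting pair of states back into the memory, empty the resonator, and absorb the phase of the overlap into $|m_+\rangle$. The new overlaps are
\begin{gather}
f_{-1}=1-\delta,\qquad f_{+1}=\frac{f|1+\tilde\zeta|}{1+rf},\notag\\
f_0=f\big\{1-\tau r[(1-\delta)(K+\mu)-Kf]+O(\tau^2)\big\}.\label{fnew}
\end{gather}
The triangle inequality gives $f_{+1}\le1-\delta$, and Eq.~(\ref{mu}) gives $f_0\le f$ for small $\tau$. The step can therefore be repeated after any outcome.

Adding the moduli in the last column of Eq.~(\ref{table}), we find that the mean of the new overlap is $f[1-\tau h(\tilde\zeta)+O(\tau^2)]$. Concavity gives $h(\tilde\zeta)\ge(1-\delta)R(r)$, and hence
\begin{equation}
\langle f_{\rm new}\rangle\le f\,[1-\tau(1-\delta)R(r)+O(\tau^2)].\label{drift}
\end{equation}

To start the process, prepare $\sqrt{1-p_0}\,|0,0\rangle+\sqrt{p_0}\,|1,1\rangle$ with $p_0=\min(\bar n,1)/2$. Hold it for a short time $\tau_0<\pi/g$, measuring $\hat n-\hat n_c$ at intervals $\tau$. If all results are zero, the two components acquire the relative phase $e^{\mp ig\tau_0}$. The two possible states then have an overlap of modulus $1-\delta<1$. This defines $\delta$, which tends to zero with $\tau_0$. Otherwise, which happens with probability $O(\tau_0)$, we abandon the run. Whenever a run is abandoned or stopped, the resonator is reset to the vacuum at intervals $\tau$ and holds $O(\tau)$ photons. Averages below refer to runs that were not abandoned.

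Now fix $\bar n'<\bar n$ and $T'<\min(T,T_*)$. Let $\tilde F$ solve Eq.~(\ref{ode}) with $\bar n'$ in place of $\bar n$; it is positive on $[0,T']$. In step $k$ we use $r_k=\bar n'/\tilde F(k\tau)$, with one $N$ large enough for all $k\tau\le T'$. Equation (\ref{drift}) gives
\begin{equation}
\langle f\rangle_k\le\tilde F(k\tau)^{1-\delta}+O(\tau).
\end{equation}
The mean photon number is thus at most $\bar n'\tilde F(T')^{-\delta}+O(\tau)$, which obeys Eq.~(\ref{budget}) when $\delta$ is small.

The record has the same distribution for both qubit states, and the conditional states are pure. Hence the final fidelity is $\langle f\rangle+O(\tau_0)$, and an error-free measurement of the memory is inconclusive with this same probability. We let $\tau\to0$, then $\tau_0\to0$, and finally $\bar n'\to\bar n$ and $T'\to\min(T,T_*)$. Together with Eqs.~(\ref{PQ}) and (\ref{bound}), this proves our second result.

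\emph{For $\Delta=0$ and all $g$, $\kappa$, $n_{th}$, $\bar n$ and $T$, the smallest fidelity is $F_*(T)$. So is the smallest inconclusive probability in the limit of vanishing error. The error of a forced decision can be made arbitrarily small if and only if $T\ge T_*$.}

For $T<T_*$ the optimal $P_e$ lies between $(1-\sqrt{1-F_*^2})/2$ and $F_*/2$, the latter being obtained by guessing after an inconclusive result. At zero temperature we can close this gap. There $R(r)=cr$ with $c=c(\kappa)$, and $F_*(T)=1-c\bar nT$.

Choose a threshold $f_*$ with $F_*(T)<f_*<1-\delta$, and stop each run as soon as $f\le f_*$. The outcome $+1$ does not occur, so $f$ never falls below $f_*-O(\tau)$. Let $S_k$ be the contribution to $\langle f\rangle_k$ from the runs that are still active. We use $r_k=\bar n'/S_k$, which respects Eq.~(\ref{budget}), and we end the protocol once $S_k$ drops below a small number $\beta$. This keeps $r_k$ bounded.

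By Eq.~(\ref{drift}), every step lowers $\langle f\rangle$ by at least $\tau(1-\delta)c\bar n'-O(\tau^2)$. The protocol therefore ends within a time
\begin{equation}
\tau_0+\frac{1-f_*}{(1-\delta)c\bar n'}+O(\tau),
\end{equation}
which is less than $T$ when $\tau_0$ is small and $\bar n'$ is close to $\bar n$. By then all but a fraction $\beta/f_*+O(\tau_0)$ of the runs have $f\le f_*$. We apply the optimal pure-state measurement to the memory and let $\beta,\tau_0\to0$ and $f_*\to F_*(T)$. The first bound in Eq.~(\ref{PQ}) is then reached.

\emph{For $\Delta=0$ and $n_{th}=0$, the largest probability of a correct result is}
\begin{equation}
P(T)=\tfrac12\Big[1+\sqrt{c\bar nT(2-c\bar nT)}\Big],\quad T\le T_*=\frac1{c\bar n},\label{Pbest}
\end{equation}
\emph{where $c=\sqrt{\kappa^2+4g^2}-\kappa$.} This is the optimal counterpart of the error-function law of Refs.~\onlinecite{Chirolli,Jiang}.

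\subsection{COMPARISON WITH COHERENT DRIVING AND THE DEPHASING RATE}

Consider zero temperature and a predetermined coherent pulse $\mathcal E(t)$ with detuning $\delta\omega$. Let the output be collected through a port of width $\kappa_e$, and put $\kappa_t=\kappa+\kappa_e$. The conditional amplitudes obey
\begin{equation}
\dot\alpha_\pm=-[i(\delta\omega\pm g)+\kappa_t/2]\alpha_\pm-i\mathcal E.
\end{equation}
Both the resonator and the collected field are in coherent states. With $\delta\alpha=\alpha_+-\alpha_-$ this gives $-2\ln F=|\delta\alpha|^2+\int\kappa_e|\delta\alpha|^2dt$. Differentiating and writing $\zeta=\alpha_-^*\alpha_+$, we find
\begin{align}
-\frac{d\ln F}{dt}&=-2g\,\mathrm{Im}\,\zeta-\frac\kappa2|\delta\alpha|^2\notag\\
&=h(\zeta)-\frac\kappa2(|\alpha_+|-|\alpha_-|)^2\le c\bar n.\label{coh}
\end{align}
The term $-2g\,\mathrm{Im}\,\zeta$ is the measurement-induced dephasing rate.\cite{Gambetta} The measurement rate is thus the dephasing rate minus the share carried off by the unobserved bath.

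For a constant drive in the steady state, the measurement rate takes the known form\cite{Gambetta}
\begin{equation}
\Gamma_m=\frac{\kappa_eg^2(n_0+n_1)}{\kappa_t^2/4+g^2+\delta\omega^2}.
\end{equation}
Under Eq.~(\ref{budget}) it reaches $c\bar n=R(\bar n)$ at $\delta\omega=0$ and $\kappa_e=\sqrt{\kappa^2+4g^2}$. The point $\delta\omega=\pm g$ of Ref.~\onlinecite{Jiang} is slower at equal photon number. For $\kappa\to0$ it gives at most $\sqrt2g\bar n$, compared with $2g\bar n$.

By Eq.~(\ref{coh}), every predetermined coherent pulse has $F\ge e^{-c\bar nT}$, whereas the optimum is $1-c\bar nT$. For $P_e=10^{-4}$, any such pulse needs $T\ge3.9/(c\bar n)$ even with an ideal receiver, while Eq.~(\ref{Pbest}) gives $0.98/(c\bar n)$. The ratio diverges as $P_e\to0$. The gain comes from spending the photons on the runs that are still undecided, which is why $R$ is evaluated at $\bar n/F_*$ in Eq.~(\ref{ode}).

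At any temperature, expanding Eq.~(\ref{R}) for weak coupling gives
\begin{equation}
R(r)=\frac{2g^2r}{\kappa[1+2n_{th}-n_{th}/(1+r)]}+O(g^4).
\end{equation}
The leading term is $g^2/2$ times the bound on the Fisher information rate in Refs.~\onlinecite{Alushi,Gorecki}, as expected for two frequencies separated by $2g$. Equation (\ref{R}) extends that bound to all couplings and is attainable at every photon number.

\section{QND MEASUREMENT AT THE LEAST PHOTON DOSE IN THE PRESENCE OF TUNNELING}

We now allow any $\Delta$ and drop the limit on the duration. The cost of a measurement is its photon dose
\begin{equation}
W=\frac12\int(n_0+n_1)\,dt.
\end{equation}
In Eq.~(\ref{integ}) choose $v=1$ and $u=(\kappa_\downarrow+2ig)/|\kappa_\downarrow+2ig|$. Then $B=0$ and $|A|=c(\kappa_\downarrow)$. With Eq.~(\ref{PQ}) we obtain, for every protocol,
\begin{equation}
c(\kappa_\downarrow)W\ge1-F\ge1-2\sqrt{P_e(1-P_e)}.\label{Wlow}
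\end{equation}

We first reach this bound for $\Delta=0$. Use the steps of Sec.~II\,B with a constant $r\le\delta/2$, so that $N=1$ suffices. Stop each run when $f\le f_*$, where $0<f_*<1-\delta$, and end the protocol after a probing time $T$. Since $|1+\tilde\zeta|\ge1$, Eq.~(\ref{fnew}) shows that for small $\tau$ no step reduces $f$ by more than a factor $1+r$. Hence $f\ge f_*/(1+r)$ throughout. Summing Eq.~(\ref{drift}) over all steps gives
\begin{equation}
[(1-\delta)R(r)-O(\tau)]\sum_k\tau S_k\le1-\frac{f_*}{1+r}.\label{sum}
\end{equation}
The dose is at most $r\sum_k\tau S_k+O(\tau_0)+O(\tau)$. The probability that a run is still active at time $T$ is at most $\sum_k\tau S_k/(f_*T)$.

We let $\tau\to0$, then $T\to\infty$, and finally $r,\tau_0\to0$. Because $R(r)/r\to c(\kappa_\downarrow)$, the limiting dose is at most $(1-f_*)/c(\kappa_\downarrow)$. The limiting error is at most $(1-\sqrt{1-f_*^2})/2$. These values saturate Eq.~(\ref{Wlow}).

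For $\Delta\ne0$ we apply the same steps stroboscopically, a technique known from oscillators\cite{Caves} and kicked qubits.\cite{Jordan} Let $\omega_q=\sqrt{\epsilon^2+\Delta^2}$. After each interval $\tau$, including those of the starting stage, we store the state of the resonator in an ancilla and wait for a time $2\pi/\omega_q-\tau$. During the wait the resonator is reset to the vacuum at intervals of order $\tau^2$.

On the vacuum, $\mathcal L_d$ has no first-order effect on the qubit. Each reset interval therefore perturbs the free qubit evolution by $O(\tau^4)$. The whole wait perturbs it by $O(\tau^2)$ and adds a dose $O(\tau^2)$. Since $e^{t\mathcal L_q}$ has period $2\pi/\omega_q$, one cycle acts on states with at most one photon as
\begin{equation}
e^{-\tau\mathcal L_q}e^{\tau(\mathcal L_q+\mathcal L_d)}+O(\tau^2)=e^{\tau\mathcal L_d}+O(\tau^2).\label{cycle}
\end{equation}
There are $O(1/\tau)$ cycles. The dose and the final joint state of qubit and detector thus differ by only $O(\tau)$ from those obtained without tunneling. This proves our third result.

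\emph{For all $\epsilon$, $\Delta$, $g$, $\kappa$ and $n_{th}$, the least dose that distinguishes the flux states $\sigma_z=\pm1$ with error probability $0<P_e<1/2$ is}
\begin{equation}
W_{\min}=\frac{1-2\sqrt{P_e(1-P_e)}}{\sqrt{\kappa^2(1+n_{th})^2+4g^2}-\kappa(1+n_{th})}.\label{Wmin}
\end{equation}
\emph{It is approached by protocols that insert at most one photon at a time and return the qubit to its initial flux state with probability arbitrarily close to one.}

The dose stays finite as $P_e\to0$, and it does not depend on the tunneling. The transitions found in Ref.~\onlinecite{Jiang} can therefore be avoided at no cost in photons, although the measurement becomes long. For $n_{th}=0$ and $\Delta=0$, $\kappa W_{\min}$ is the bound of Ref.~\onlinecite{MMP2} for the transmission amplitudes $e^{-\kappa\tau/2\mp ig\tau}$ with $\tau\to0$. That bound is thus attainable for these complex amplitudes at equal priors.

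One may instead wish to measure the energy eigenstates. For $\epsilon>0$, split each interval $\tau$ into two halves that start half a qubit period apart. In Eq.~(\ref{cycle}), $\hat\sigma_z$ is then replaced by its average over these two times, which is $\cos\eta\,(2\hat H_s/\omega_q)$ with $\tan\eta=\Delta/\epsilon$. The protocol becomes a QND measurement of the energy with coupling $g\cos\eta$. Since $c(x)=4g^2/(\sqrt{x^2+4g^2}+x)$, this replacement raises the dose by at most a factor $1/\cos^2\eta$. Equation (\ref{Wlow}) holds for any pair of initial states. The least dose for the energy eigenstates therefore lies between $W_{\min}$ and $(1+\Delta^2/\epsilon^2)W_{\min}$.

\section{CONCLUSION}

We have optimized the readout of a flux qubit by a lossy thermal resonator over all quantum protocols. The function $R$ of Eq.~(\ref{R}) limits the measurement for any qubit dynamics. Without tunneling it gives the exact shortest time for reliable readout and, at zero temperature, the exact optimal measurement probability. With tunneling, the least photon dose is given by Eq.~(\ref{Wmin}) and is compatible with a nondemolition measurement.

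These are limits of the model (\ref{me}) with ideal ancillas and arbitrarily fast control. The time-optimal protocol occasionally uses large Fock states, so a device with a hard photon cutoff obeys Eq.~(\ref{bound}) but may not reach it. The dose-optimal protocol needs only single photons, but it assumes that intrinsic qubit decoherence is negligible over its duration. The exact shortest time for $\Delta\ne0$, and the exact forced-decision error for $n_{th}>0$ and $T<T_*$, remain open.

\begin{thebibliography}{99}

\bibitem{Caves} C. M. Caves, K. S. Thorne, R. W. P. Drever, V. D. Sandberg, and M. Zimmermann, Rev. Mod. Phys. \textbf{52}, 341 (1980).

\bibitem{Lupascu} A. Lupa\c{s}cu \emph{et al.}, Nature Phys. \textbf{3}, 119 (2007).

\bibitem{Chirolli} L. Chirolli and G. Burkard, Phys. Rev. B \textbf{80}, 184509 (2009).

\bibitem{Gambetta} J. Gambetta \emph{et al.}, Phys. Rev. A \textbf{74}, 042318 (2006); \textbf{77}, 012112 (2008).

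\bibitem{Clerk} A. A. Clerk, M. H. Devoret, S. M. Girvin, F. Marquardt, and R. J. Schoelkopf, Rev. Mod. Phys. \textbf{82}, 1155 (2010).

\bibitem{Jiang} W. Jiang, Y. Yu, and L. Wei, arXiv:1101.0354.

\bibitem{Didier} N. Didier, A. Kamal, W. D. Oliver, A. Blais, and A. A. Clerk, Phys. Rev. Lett. \textbf{115}, 093604 (2015).

\bibitem{Alushi} U. Alushi, W. G\'orecki, S. Felicetti, and R. Di Candia, arXiv:2402.15559.

\bibitem{Gorecki} W. G\'orecki, F. Albarelli, S. Felicetti, R. Di Candia, and L. Maccone, arXiv:2409.18791.

\bibitem{MMP1} S. Massar, G. Mitchison, and S. Pironio, arXiv:quant-ph/0102116.

\bibitem{MMP2} G. Mitchison, S. Massar, and S. Pironio, arXiv:quant-ph/0105098.

\bibitem{Huang} Z. Huang, L. Lami, V. Singh, and M. M. Wilde, arXiv:2603.19911.

\bibitem{Salzmann} R. Salzmann, L. Lami, M. B. Plenio, and S. F. Huelga, arXiv:2610.03629.

\bibitem{Helstrom} C. W. Helstrom, \emph{Quantum Detection and Estimation Theory} (Academic, New York, 1976); A. Peres, Phys. Lett. A \textbf{128}, 19 (1988); C. A. Fuchs and J. van de Graaf, IEEE Trans. Inf. Theory \textbf{45}, 1216 (1999); T. Rudolph, R. W. Spekkens, and P. S. Turner, Phys. Rev. A \textbf{68}, 010301(R) (2003).

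\bibitem{Uhlmann} A. Uhlmann, Rep. Math. Phys. \textbf{9}, 273 (1976).

\bibitem{Garcia} R. Garc\'ia-Patr\'on, C. Navarrete-Benlloch, S. Lloyd, J. H. Shapiro, and N. J. Cerf, Phys. Rev. Lett. \textbf{108}, 110505 (2012); J. S. Ivan, K. K. Sabapathy, and R. Simon, Phys. Rev. A \textbf{84}, 042311 (2011).

\bibitem{Belovs} A. Belovs and D. Yolcu, arXiv:2301.02003; D. Yolcu, arXiv:2211.16293.

\bibitem{Rivas} \'A. Rivas and A. Luis, New J. Phys. \textbf{14}, 093052 (2012).

\bibitem{Zhou} S. Zhou, M. Zhang, J. Preskill, and L. Jiang, Nat. Commun. \textbf{9}, 78 (2018).

\bibitem{Jordan} A. N. Jordan and M. B\"uttiker, Phys. Rev. B \textbf{71}, 125333 (2005).

\end{thebibliography}

\end{document}
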